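\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\Lie}{\operatorname{Lie}}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exemple}[equation]{Example}

\begin{document}

\title[Maximal periodic real varieties]{Topological types of maximal periodic\\ real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in all dimensions and codimensions, the nonsingular real subvarieties of general type of abelian varieties whose real isogeny coverings attain the Smith--Thom bound asymptotically. Up to isogeny, they are products of curves lying on abelian surfaces.
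\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14P25 14K12
\par\medskip\noindent
\textit{Keywords:} real algebraic variety, Smith--Thom inequality, abelian variety, Gauss map
\end{quote}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a complex projective manifold with an antiholomorphic involution $\sigma$, and let $X(\rr)$ be the set of fixed points. Write $B_*(X)$ and $h_*(X(\rr))$ for the sums of the Betti numbers with coefficients in $\z/2$. The Smith--Thom inequality states that $h_*(X(\rr))\le B_*(X)$, see \cite{DK00}. A sequence of real varieties is \emph{asymptotically maximal} if the ratio of the two sides tends to $1$.

Our aim is to decide when this inequality can be saturated by a periodic pattern. The varieties which saturate it are the starting point of classification results, such as the one of Bihan and Mangolte for real jacobian elliptic surfaces \cite{BM07}. Their maximal surfaces come from curves patchworked out of a few repeated pieces. Maximal surfaces of every degree in $\pp^3$ are due to Viro \cite{Vi79}, and asymptotically maximal hypersurfaces of every dimension to Itenberg and Viro \cite{IV07}. For individual Betti numbers the problem is open already for surfaces of degree $d$ in $\pp^3$. The classical upper bounds for $h_0$ and $h_1$ are asymptotically $\frac5{12}d^3$ and $\frac56d^3$, while Bihan's construction \cite{Bi03}, applied to Brugall\'e's curves \cite{Br06}, gives $\frac38d^3$ and $\frac34d^3$. A natural way to try to close the gap is to look for one extremal pattern and to repeat it in all directions.

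Algebraic patterns of this kind are subvarieties of abelian varieties. Let $A=V/\Lambda$ be a real abelian variety of dimension $g$, and put $\Lambda_-=\{\lambda\in\Lambda\mid\sigma\lambda=-\lambda\}$. Then $V/\Lambda_-$ is the torus $(\cc^*)^g$ with its usual conjugation. A real subvariety $X\subset A$ lifts to a subvariety of this torus which is periodic under the group $\Lambda/\Lambda_-\simeq\z^g$ of real translations. For $m\geq1$ we set
$$
A_m=V/(\Lambda_-+m\Lambda),
$$
and we denote by $X_m\subset A_m$ the inverse image of $X$. Both $X_m\to X$ and $X_m(\rr)\to X(\rr)$ are coverings of degree $m^g$. We say that $X$ is \emph{periodically maximal} if the sequence $(X_m)$ is asymptotically maximal.

\medskip
Throughout the paper $X\subset A$ is real, nonsingular and connected, of dimension $n\ge1$. We assume that it is of general type. By \cite{Ue75}, this means that only finitely many translations preserve it. We also assume that no translate of a proper abelian subvariety contains $X$. The number $e=(-1)^n\chi_{top}(X)$ is then positive.

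A connected component of $X(\rr)$ is \emph{inessential} if its fundamental group has trivial image in $\pi_1(A)$. A nonsingular real curve of genus $p\ge2$ on a real abelian surface is \emph{saturated} if its real part consists of $p-1$ inessential circles. A holomorphic $1$-form on $A$ is \emph{regular} if all the zeros of its restriction to $X$ are nondegenerate.

\begin{theo}\label{theo:main}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ is periodically maximal.
\item All the zeros on $X$ of every real regular $1$-form are real.
\item $X=a+C_1+\dots+C_n$, where
\begin{itemize}
\item $a\in A(\rr)$, and $C_i$ is a saturated curve on a real abelian surface $B_i\subset A$;
\item the addition map $B_1\times\dots\times B_n\to A$ is an isogeny whose kernel consists of real points.
\end{itemize}
\end{enumerate}
If they hold, then $g=2n$ and $X(\rr)$ is the disjoint union of $e/2^n$ inessential tori $(S^1)^n$. If they fail, then
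$$
B_*(X_m)-h_*(X_m(\rr))\ \ge\ 2m^g-O(m^{g-1}).
$$

Conversely, for all $n,k\ge1$, the disjoint union of $k$ tori $(S^1)^n$ is the real part of a periodically maximal variety.
\end{theo}

Thus periodically maximal curves exist in every genus $p\ge2$. In dimension $n\ge2$, on the contrary, no hypersurface is periodically maximal, whatever the polarization and the real structure. The same is true of every subvariety of a simple abelian variety. The theorem also restricts the topology of $X(\rr)$ itself.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item The union of the inessential components of $X(\rr)$ has total Betti number at most $e-2$, except for the varieties of Theorem~\ref{theo:main}(3), where this number is $e$.
\item If $X$ is a surface in an abelian threefold, so that $e=X^3$, then
$$
\lim_{m\to\infty}\frac{h_0(X_m(\rr))}{m^3}\le\frac5{12}\,e-\frac12\;,\qquad
\lim_{m\to\infty}\frac{h_1(X_m(\rr))}{m^3}\le\frac56\,e-1\;.
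$$
\end{enumerate}
\end{cor}

So no triply periodic surface of this kind realizes the ratio $\frac5{12}$ or $\frac56$. The relative loss that we obtain tends to zero when $e$ grows. We therefore do not improve the upper bounds in $\pp^3$, and their asymptotic sharpness remains open.

\medskip
The closest earlier results concern the logarithmic Gauss map. Its total reality characterizes simple Harnack curves, see Mikhalkin \cite{Mi00} and Passare and Risler \cite{PR11}. Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS18} proved that hyperplanes are the only torically maximal projective hypersurfaces of dimension at least two. Proposition~\ref{prop:divisor} below is an abelian counterpart of their result. Like them, we use the theorem of Kummer and Shamovich \cite{KS20} that a real fibered morphism is unramified at real points. An obstruction to asymptotic maximality for a special class of patchworked hypersurfaces was recently given by Demory \cite{De26}.

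\medskip
Theorem~\ref{theo:main} is proved in Subsection~\ref{sub:final}. In Section~\ref{sec:restrict}, a Morse inequality for closed $1$-forms, in the spirit of Novikov \cite{No81}, shows that periodic maximality forces the Gauss map of $X$ to be totally real. We also derive from Abel's theorem a relation between the Hessians at the zeros of a $1$-form. These facts settle the case of hypersurfaces.

In higher codimension the Gauss map need not be finite, and Section~\ref{sec:gauss} analyses the divisors that it contracts. Each relevant divisor gives a fibration of $X$ by curves lying on abelian surfaces, and these fibrations diagonalize part of the second fundamental form. The remaining part has a determinant of constant sign, which contradicts Abel's relation unless that part is zero. It follows that $X$ is a sum of curves. The examples are built in Section~\ref{sec:constr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
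\section{Restrictions on real subvarieties of abelian varieties}\label{sec:restrict}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $W=V^*$ be the space of holomorphic $1$-forms on $A$, and let $c=g-n$. For $x\in X$, let $T_x\subset V$ be the tangent space and $N_x\subset W$ its annihilator. The conormal variety
$$
Z=\{(x,[\omega])\in X\times\pp(W)\mid\omega\in N_x\}
$$
is nonsingular of dimension $g-1$. The \emph{Gauss map} is the projection $\gamma\colon Z\to\pp(W)$. Its fibre over $[\omega]$ is the set of zeros of $\omega|_X$.

For $\omega\in N_x$, denote by $H_{x,\omega}$ the Hessian at $x$ of a local primitive of $\omega|_X$. It is a symmetric form on $T_x$ which depends linearly on $\omega$. If $v,v'$ are tangent vector fields, viewed as maps to $V$, then
\begin{equation}\label{eq:hess}
H_{x,\omega}(v,v')=\omega(\partial_{v'}v).
\end{equation}
The map $\gamma$ is ramified exactly where $H_{x,\omega}$ is degenerate. The same definitions apply to the nonsingular part of any irreducible subvariety.

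The next lemma is known, see \cite{We11}. We include the argument.

\begin{lem}\label{lem:contract}
Let $Y\subsetneq A$ be an irreducible subvariety, and let $S$ be an irreducible closed subset of the conormal variety of $Y_{\rm reg}$. If the Gauss map is not generically finite on $S$, then there is a nonzero abelian subvariety $B$ such that $\omega|_B=0$ for all $(y,[\omega])\in S$.

In particular, if $Y$ has finite stabilizer, then its Gauss map is generically finite and dominant.
\end{lem}

\begin{proof}
If $(y,[\omega])\in S$ is general, then $\omega$ restricts to zero on an irreducible curve $F$ through $y$. Hence it vanishes on the abelian subvariety generated by $F-F$. There are only countably many abelian subvarieties, so one of them works for all of $S$. When $S$ is the whole conormal variety, $\Lie B$ is tangent to $Y$ at every nonsingular point, so $B$ stabilizes $Y$.
\end{proof}

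Thus a general form is regular, and a regular form has $c_n(\Omega^1_X)=e>0$ zeros on $X$. We say that $X$ is \emph{totally real} if it satisfies condition (2) of Theorem~\ref{theo:main}. Nondegenerate zeros persist when the form is perturbed. So it suffices to check this condition for general real forms, and when it holds, every nondegenerate zero of every real form is real.

\begin{prop}\label{prop:morse}
If a real regular form has $r$ real zeros on $X$, then
$$
h_*(X_m(\rr))\le r\,m^g+O(m^{g-1}).
$$
Moreover, $e\,m^g\le B_*(X_m)\le e\,m^g+O(m^{g-1})$.
\end{prop}

\begin{proof}
If $\omega$ is real, then $\operatorname{Re}\omega$ vanishes on $\Lambda_-$. This identifies the real forms with $\operatorname{Hom}(\Lambda/\Lambda_-,\rr)$. After a small perturbation and a rescaling, which do not change $r$, we may assume that $\operatorname{Re}\omega(\Lambda)=\z$. Integration of $\operatorname{Re}\omega$ gives maps $u\colon A\to\rr/\z$ and $u_m\colon A_m\to\rr/m\z$.

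Let $M$ be $X(\rr)$ or $X$, and let $z$ be $r$ or $e$ accordingly. Then $u|_M$ is a circle-valued Morse function with $z$ critical points. Let $L$ be a regular level. On the inverse image $M_m\subset A_m$ of $M$, the function $u_m$ has $zm^g$ critical points. It has a regular level $L_m$ which covers $L$ with degree $m^{g-1}$. Lifting a cell decomposition of $L$ shows that $L_m$ has total Betti number $O(m^{g-1})$.

Cut $M_m$ along $L_m$ and apply the Morse inequalities to the resulting cobordism. The total Betti number of $M_m$ is at most $zm^g$ plus twice that of $L_m$. This gives both upper bounds. The lower bound follows from $|\chi_{top}(X_m)|=e\,m^g$.
\end{proof}

Since $\gamma$ may have fibres of positive dimension, we need a local form of the theorem of Kummer and Shamovich \cite{KS20}.

\begin{lem}\label{lem:KS}
If $X$ is totally real, then $\gamma$ is unramified at every real point which is isolated in its fibre.
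\end{lem}

\begin{proof}
In real coordinates centred at such a point and at its image, $\gamma$ is a finite map $f$ between neighbourhoods of $0$ in $\cc^{g-1}$. For a coordinate $y$ on the source, consider the holomorphic function
$$
\tau(t)=\sum_{f(p)=t}y(p)^2,
$$
where points are counted with multiplicity. If $t$ is real and general, all the points $p$ are real. So $\tau\ge0$ at real points, and $\tau(0)=0$. Hence $\tau(t)=O(|t|^2)$. For real $p$ we get $y(p)^2\le\tau(f(p))=O(|f(p)|^2)$. This holds for every coordinate, so $df_0$ is injective.
\end{proof}

For a nondegenerate form $H$ on a subspace $T\subset V$, we write $H^{-1}$ for the dual form on $T^*$. We evaluate it on elements of $W$ by restricting them to $T$.

\begin{lem}\label{lem:abel}
Let $\omega$ be a regular form with zeros $x_1,\dots,x_e$. For all $k\ge1$ and all $\eta_1,\dots,\eta_k\in W$,
\begin{equation}\label{eq:abel}
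\sum_{j=1}^e\det\left(H_{x_j,\omega}^{-1}(\eta_a,\eta_b)\right)_{1\le a,b\le k}=0 .
\end{equation}
\end{lem}

\begin{proof}
Near $\omega$, the zeros $x_j$ are holomorphic functions of the form. Differentiating their defining equation in a direction $\eta\in W$ gives
$$
H_{x_j,\omega}(dx_j(\eta),\,\cdot\,)=-\eta|_{T_{x_j}}.
$$
Put $\alpha=\eta_1\wedge\dots\wedge\eta_k$. The left side of (\ref{eq:abel}) is then $(-1)^k\sum_j(x_j^*\alpha)(\eta_1,\dots,\eta_k)$.

The form $\sum_jx_j^*\alpha$ is the pull-back to $W\setminus\{0\}$ of the trace of $\alpha$ under $\gamma$. The trace of a holomorphic form under a proper generically finite surjection of complex manifolds is holomorphic \cite{Gr76}. Since $\pp(W)$ has no nonzero holomorphic $k$-form, this trace vanishes.
\end{proof}

\begin{prop}\label{prop:divisor}
If $X$ is a totally real hypersurface, then $g=2$ and $X$ is a saturated curve.
\end{prop}

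\begin{proof}
Here $Z=X$ and $\gamma^*\mathcal O(1)=\mathcal O_X(X)$. A divisor with finite stabilizer is ample, so $\gamma$ is finite. The set $X(\rr)$ is nonempty because $e>0$. By Lemma~\ref{lem:KS}, each component $F$ of $X(\rr)$ is a covering of $\pp^n(\rr)$.

Suppose that $n\ge2$. Then $\pi_1(F)$ is finite, so $F$ lifts to a compact hypersurface of a real affine space of dimension $g$. Its second fundamental form is nowhere degenerate. It is semidefinite at a maximum of a linear function, so it is definite everywhere. Now take a real regular $\omega$ and general real $\eta_1,\eta_2$. All the terms of (\ref{eq:abel}) with $k=2$ are positive, a contradiction.

Thus $n=1$, and $F$ is a simple closed curve with nowhere vanishing curvature in a flat torus. An essential simple closed curve has rotation number zero. So $F$ is inessential, and it covers $\pp^1(\rr)$ twice. If $X$ has genus $p$, the number of components is therefore $e/2=p-1$.
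\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauss maps and sums of curves}\label{sec:gauss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X$ is totally real and $c\ge2$. An irreducible component of the ramification divisor of $\gamma$ is called a \emph{wall} if it dominates $X$ and its real points are Zariski dense in it. For an abelian subvariety $B$, we write $B^\perp\subset W$ for the space of forms vanishing on $B$.

\begin{prop}\label{prop:wall}
To each wall $D$ corresponds a real abelian surface $B\subset A$ with the following properties.
\begin{enumerate}
\item The general fibre of the projection $X\to Y\subset A/B$ onto its image is a nonsingular irreducible curve of genus at least $2$. Over a Zariski dense set of real points of $Y$, the fibre is a real translate of a saturated curve of $B$.
\item For general $x\in X$, the space $N_x\cap B^\perp$ is a hyperplane of $N_x$, and the fibre of $D$ over $x$ is $\pp(N_x\cap B^\perp)$.
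\item For general $x$ and general $\omega\in N_x\cap B^\perp$, the kernel of $H_{x,\omega}$ is the line $T_x\cap\Lie B$.
\end{enumerate}
\end{prop}

\begin{proof}
The points of $Z$ which are not isolated in their fibres form a proper closed subset. By Lemma~\ref{lem:KS}, it contains the real points of $D$. So $D$ is one of its components, and $\gamma|_D$ is not generically finite. Let $B$ be the largest abelian subvariety on which all the forms occurring in $D$ vanish. It is nonzero by Lemma~\ref{lem:contract}, and it is real because $D$ is real.

For general $x$, the fibre of $D$ is a hypersurface of $\pp(N_x)$ contained in the linear space $\pp(N_x\cap B^\perp)$. This linear space is proper, since otherwise $B$ would stabilize $X$. This proves (2). It also shows that $T_x\cap\Lie B$ has codimension one in $\Lie B$. So the general fibre $X_y$ is a nonsingular divisor in a translate of $B$.

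If $y$ is the image of a general $x$, then $N_x\cap B^\perp$ is the conormal space of $Y$ at $y$. By the maximality of $B$, the stabilizer of $Y$ is finite. Hence, by Lemma~\ref{lem:contract}, the Hessian on $Y$ of a general conormal form is nondegenerate. The Hessian on $X$ is its pull-back, so its kernel is $T_x\cap\Lie B$. This kernel is nonzero because $\gamma$ ramifies along $D$. Thus $\dim B\ge2$.

Each component of a general fibre has finite stabilizer. Otherwise, by countability, the Lie algebra of a fixed nonzero abelian subvariety would be tangent to $X$ everywhere. These components are therefore ample divisors in a translate of $B$. As they are disjoint, there is only one.

Now take a general real $\omega_0\in B^\perp$. It has a nondegenerate zero $y$ on $Y$, which we may require to lie in any prescribed dense Zariski open set. In particular, we may assume that $Y$ is nonsingular at $y$ and that $X\to Y$ is smooth over $y$. Let $\eta\in W$ be a general real form, and let $x$ be a zero of $\eta|_{X_y}$. Such zeros exist and are nondegenerate.

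Choose local coordinates $(s,w)$ at $x$ in which the projection is $(s,w)\mapsto s$, and write $\omega_0=d\varphi(s)$ and $\eta=d\psi(s,w)$. For $t\ne0$, the zeros of $\omega_0+t\eta$ are the solutions of
$$
\partial_s\varphi+t\,\partial_s\psi=0,\qquad \partial_w\psi=0 .
$$
For $t=0$, the point $x$ is a nondegenerate solution of this system. So $x$ is a limit of nondegenerate zeros of the real forms $\omega_0+t\eta$, with $t\in\rr$ tending to $0$. It is therefore real.

Hence $y$ is real, and a translation by a real point turns $X_y$ into a totally real hypersurface of $B$. By Proposition~\ref{prop:divisor}, $B$ is a surface and this hypersurface is a saturated curve. This proves (1) and (3).
\end{proof}

Let $D_1,\dots,D_r$ be the walls, with $r=0$ allowed for the moment, and let $B_1,\dots,B_r$ be the associated surfaces. For general $x$, put $E_i=T_x\cap\Lie B_i$.

\begin{prop}\label{prop:split}
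We have $r=n$. For general $x$ we have $T_x=E_1\oplus\dots\oplus E_n$, and this sum is orthogonal for every $H_{x,\omega}$.
\end{prop}

\begin{proof}
Let $v_i$ span $E_i$, and let $\lambda_i$ be a linear form on $N_x$ with kernel $N_x\cap B_i^\perp$. The $\lambda_i$ are pairwise non-proportional because the walls are distinct. By Proposition~\ref{prop:wall}(3) and linearity in $\omega$, there are $\phi_i\in T_x^*$ such that
$$
H_{x,\omega}(v_i,\,\cdot\,)=\lambda_i(\omega)\,\phi_i\qquad\text{for all }\omega\in N_x .
$$
We have $\phi_i(v_i)\ne0$. Indeed, $H_{x,\omega}(v_i,v_i)$ is the Hessian on the curve $X\cap(x+B_i)$, whose Gauss map is unramified at a general point. For $i\ne j$, symmetry gives $\lambda_i\,\phi_i(v_j)=\lambda_j\,\phi_j(v_i)$, whence $\phi_i(v_j)=0$. Setting $E_0=\bigcap_i\ker\phi_i$, we obtain a decomposition
$$
T_x=E_0\oplus E_1\oplus\dots\oplus E_r
$$
which is orthogonal for all the forms $H_{x,\omega}$. It is real when $x$ is real. We must show that $k=\dim E_0$ is zero.

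Suppose that $k\ge1$, and consider the polynomial $\delta_x(\omega)=\det(H_{x,\omega}|_{E_0})$ on $N_x$. By Proposition~\ref{prop:wall}(3), no $\lambda_i$ divides it. So, for general $x$, its zero set lies in components of the ramification divisor which dominate $X$ and are not walls. The real points of these components lie in a subvariety of codimension at least two in $Z$.

For general real $x$, the real zeros of $\delta_x$ therefore have codimension at least two in $N_x(\rr)$. This includes the origin, since $c\ge2$. Their complement is connected, so the signature of $H_{x,\omega}|_{E_0}$ is constant on it. But replacing $\omega$ by $-\omega$ reverses the signature. Hence $k$ is even and this signature is $(k/2,k/2)$.

Now fix a general real $\omega\in W$. Its zeros $x_1,\dots,x_e$ are real, and they are general points of $X$. At each of them,
$$
E_i=\Lie B_i\cap\ker\omega\qquad(1\le i\le r).
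$$
So the subspace $E=E_1\oplus\dots\oplus E_r$ of $V$ is \emph{the same at all the zeros}. Choose general real forms $\eta_1,\dots,\eta_k$ vanishing on $E$. At each $x_j$ they restrict to a basis of $E_0^*$, and $\bigl(H_{x_j,\omega}^{-1}(\eta_a,\eta_b)\bigr)$ is the matrix in this basis of the form dual to $H_{x_j,\omega}|_{E_0}$. All the terms of (\ref{eq:abel}) are then nonzero and have the sign $(-1)^{k/2}$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:sum}
There are a point $a\in A$ and saturated curves $C_i\subset B_i$ such that $X=a+C_1+\dots+C_n$. The addition map $B_1\times\dots\times B_n\to A$ is an isogeny.
\end{prop}

\begin{proof}
We work near a general point $x_0$. Let $u_i$ be the slope of the line $E_i$ in a basis of $\Lie B_i$, and let $v_i=(1,u_i)\in\Lie B_i$. For $j\ne i$, formula (\ref{eq:hess}) and Proposition~\ref{prop:split} show that $\partial_{v_j}v_i$ belongs to $T_x\cap\Lie B_i=E_i$. This means that $\partial_{v_j}u_i=0$. On the other hand $\partial_{v_i}u_i\ne0$, because $\phi_i(v_i)\neq0$.

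So $u_1,\dots,u_n$ are local coordinates on $X$, and a local lift $x(u)$ to $V$ satisfies
$$
\frac{\partial x}{\partial u_i}=f_i(u)\,v_i(u_i)
$$
for some functions $f_i$. Equality of mixed derivatives gives $(\partial_jf_i)v_i=(\partial_if_j)v_j$ for $i\ne j$. Thus $f_i$ depends only on $u_i$, and $x(u)$ is a sum of functions of one variable. By irreducibility,
$$
X=x_0+C_1'+\dots+C_n',\qquad C_i'=(X-x_0)\cap B_i .
$$
The general fibre of $X\to A/B_i$ is an irreducible curve containing a translate of $C_i'$, so it equals this translate. By Proposition~\ref{prop:wall}(1), some translate $C_i\subset B_i$ of $C_i'$ is saturated. This proves the first assertion.

The addition map is surjective, since $X$ lies in a translate of its image. Let $K\subset\bigoplus_i\Lie B_i$ be the kernel of its differential, and suppose that $K\ne0$. Consider the closed set
$$
\Delta\subset\pp(\Lie B_1)\times\dots\times\pp(\Lie B_n)
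$$
of $n$-tuples of lines which are linearly dependent in $V$. It is not empty.

For a nonempty $I\subset\{1,\dots,n\}$, put $K_I=K\cap\bigoplus_{i\in I}\Lie B_i$. The subspace $\sum_{i\in I}\Lie B_i$ of $V$ strictly contains $\bigoplus_{i\in I}E_i$, because $\Lie B_i\not\subset T_{x_0}$. Hence $\dim K_I\le|I|-1$. If an $n$-tuple of lines satisfies a relation with support exactly $I$, it is determined by a point of $\pp(K_I)$ and by the $n-|I|$ other lines. Therefore $\dim\Delta\le n-2$.

The Gauss maps $C_i\to\pp(\Lie B_i)$ are finite and surjective. The inverse image of $\Delta$ under their product is the ramification locus of $C_1\times\dots\times C_n\to X$. This locus is thus nonempty and of codimension at least two. But both varieties are nonsingular of dimension $n$, so it is the zero set of a Jacobian determinant. This contradiction shows that $K=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
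\section{Constructions}\label{sec:constr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Saturated curves}

\begin{exemple}\label{ex:curve}
Let $C$ be the curve of genus two given by $y^2=x^6+1$. Embed it in its jacobian $V/\Lambda$ by means of a real point. Its real part is a single circle, which bounds the half $\operatorname{Im}x\ge0$. This circle is null-homologous, so it is inessential in the jacobian, and $C$ is saturated.

For $k\ge1$, take a lattice $\Lambda'$ of index $k$ in $\Lambda$ which contains $\Lambda_-$. It is $\sigma$-invariant. Every point of $V/\Lambda'$ above a real point is real, since $\sigma v-v\in\Lambda$ implies $\sigma v-v\in\Lambda_-$. The inverse image of $C$ is ample, hence connected. It has genus $k+1$, and its real part consists of $k$ inessential circles. So it is saturated.
\end{exemple}

\subsection{Sums of saturated curves}

Let $X=a+C_1+\dots+C_n$ be nonsingular, with saturated curves $C_i\subset B_i$. Assume that the addition map $\prod B_i\to A$ is an isogeny, and let $G$ be its kernel.

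\begin{lem}\label{lem:product}
The group $G$ preserves $P=\prod C_i$, and $X\simeq P/G$.
\begin{enumerate}
\item If $X$ is totally real, then $a$ and all the points of $G$ are real.
\item If $a$ and all the points of $G$ are real, then $X(\rr)$ is the union of $e/2^n$ inessential tori.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse image of $X-a$ in $\prod B_i$ is nonsingular, and it is the union of the translates of $P$ by $G$. Any two of these translates meet, because the $C_i$ are ample. So they all coincide. In particular, if $C_i$ has genus $p_i$, then
$$
e\,|G|=\prod_i(2p_i-2).
$$

Let $\omega$ be a general real form, and let $Z_i$ be the set of its $2p_i-2$ zeros on $C_i$. On an inessential circle $\omega$ is exact, so it has at least two zeros there. Hence $Z_i\subset C_i(\rr)$. The zeros of $\omega$ on $P$ form the set $\prod Z_i$, which $G$ preserves. So $G$ consists of real points. The zeros on $X$ are the points $a+z_1+\dots+z_n$ with $z_i\in Z_i$. This proves (1).

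For (2), note that $P(\rr)$ is the union of $\prod(p_i-1)$ inessential tori. A translation which preserves an inessential circle of $C_i(\rr)$ preserves the disc that it bounds in $B_i(\rr)$. It then has a fixed point, so it is trivial. Therefore $G$ permutes these tori freely, and their images are $e/2^n$ inessential tori which are components of $X(\rr)$.

There is no other component. Indeed, above any component of $X(\rr)$ the real points of $Z$ are Zariski dense, so the real forms having a zero on this component contain an open set. But all the zeros of a general real form lie on the tori already found.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sub:final}

Suppose that (2) fails. Non-real zeros come in conjugate pairs, so some real regular form has at most $e-2$ real zeros. Proposition~\ref{prop:morse} gives
\begin{equation}\label{eq:gap}
h_*(X_m(\rr))\le(e-2)\,m^g+O(m^{g-1}),\qquad B_*(X_m)\ge e\,m^g .
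\end{equation}
This proves the inequality of the theorem, and shows that (1) implies (2).

Suppose that (2) holds. If $c=1$, then (3) is Proposition~\ref{prop:divisor}. If $c\ge2$, it follows from Proposition~\ref{prop:sum} and Lemma~\ref{lem:product}(1).

Suppose that (3) holds. Lemma~\ref{lem:product}(2) gives the topological type of $X(\rr)$. An inessential component lifts to $m^g$ copies of itself in $X_m(\rr)$. So $h_*(X_m(\rr))=e\,m^g$, and (1) follows from Proposition~\ref{prop:morse}.

Finally, take the product of a saturated curve of genus $k+1$ and of $n-1$ saturated curves of genus $2$, as given by Example~\ref{ex:curve}. It satisfies (3), and its real part consists of $k$ tori. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first part follows from (\ref{eq:gap}), since each inessential component appears $m^g$ times in $X_m(\rr)$.

For the second part, let $s$ be the number of inessential components and let $\chi=\chi(X(\rr))$. The fundamental group of any other component has infinite image in $\Lambda/\Lambda_-$, so its inverse image has $O(m^2)$ components. The two limits are therefore $s$ and $2s-\chi$. Condition (3) fails because $g\ne2n$, so (\ref{eq:gap}) gives
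$$
4s-\chi\le e-2 .
$$
The surface $X_m$ is an ample divisor of $A_m$. It has irregularity $3$ and holomorphic Euler characteristic $em^3/6$, so $h^{1,1}(X_m)=\frac23em^3+6$. Comessatti's inequality $|\chi(X_m(\rr))-1|\le h^{1,1}(X_m)-1$, see \cite{DK00}, then gives $|\chi|\le\frac23e$. The two bounds follow.
\end{proof}

\end{document}
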